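\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Two-Page Book Embeddings of 4-Planar Graphs\\ and Beyond in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bekos, Gronemann and Raftopoulou~\cite{BGR} showed that every planar graph of
maximum degree four has a two-page book embedding, which they construct in
quadratic time. We improve both the running time and the degree condition. If
no clique separator of a planar graph contains two vertices of degree five or
more, then the graph has a two-page book embedding, and one can be found in
linear time. We assume neither connectivity nor a bound on the maximum degree.
The condition on triangles is tight: we give triconnected planar graphs that
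are not subhamiltonian and whose separating triangles all have degrees
$(4,5,7)$, all have degrees $(4,6,6)$, or all have degrees $(5,5,6)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}
A \emph{book embedding} of a graph puts the vertices on a line, the
\emph{spine}, and draws each edge in one of several half-planes bounded by
that line, the \emph{pages}, so that edges on a common page do not cross. Such
layouts have applications in VLSI design~\cite{CLR}. For planar graphs, four
pages always suffice~\cite{Y89} and are sometimes needed~\cite{B20,Y20}. Two
pages suffice exactly for the \emph{subhamiltonian} graphs, that is, the
subgraphs of planar hamiltonian graphs~\cite{BK}. Recognizing these graphs is
NP-complete~\cite{Wig}, so one looks for sufficient conditions. The
best-known ones restrict either the separating triangles or the degrees.
Following~\cite{BGR}, we call a planar graph of maximum degree at most $k$ a
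\emph{$k$-planar} graph.

Conditions of the first kind go back to Whitney~\cite{Whi}, who found a
hamiltonian cycle in every triangulation without separating triangles.
Chen~\cite{Chen} allowed one such triangle, and Kainen and Overbay~\cite{KO}
deduced from Whitney's theorem that all planar graphs without separating
triangles are subhamiltonian. Conditions of the second kind start with
Heath~\cite{Heath}, who embedded 3-planar graphs in two pages. Bekos,
Gronemann and Raftopoulou~\cite{BGR} did the same for 4-planar graphs. They
need linear time for triconnected inputs and quadratic time in general, and
they ask about 5-planar graphs. According to~\cite{HK}, Bauern\"oppel showed
independently that 4-planar graphs are subhamiltonian. Guan and Yang~\cite{GY}
embedded 5-planar graphs in three pages. The strongest later result on two
pages is due to Hoffmann and Klemz~\cite{HK}: a \emph{triconnected} planar
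graph is subhamiltonian if all vertices of its separating triangles have
degree at most five. Their algorithm is quadratic, and they show that five
cannot be replaced by six. To our knowledge, neither the degree bound nor the
running time of~\cite{BGR} has been improved for graphs of arbitrary
connectivity.

We improve both. All graphs in this paper are simple. A vertex is \emph{light}
if its degree is at most four, and \emph{heavy} otherwise. A clique $S$ of $G$
is a \emph{clique separator} if $G-S$ has two components each of which
contains a neighbor of every vertex of $S$. In a planar graph such a clique
has at most three vertices, since otherwise there is a $K_5$-minor. In a
triconnected planar graph the clique separators are the separating triangles.
We call a planar graph \emph{admissible} if none of its clique separators
contains two heavy vertices. Our main result, Theorem~\ref{thm:main}, embeds
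every admissible graph in two pages in linear time. This covers all 4-planar
graphs and, more generally, all planar graphs whose heavy vertices are pairwise
non-adjacent. The existence statement does not follow from~\cite{HK} even for
triconnected graphs, since one vertex of each separating triangle may have any
degree. It does not contain the theorem of~\cite{HK} either, and it does not
settle the question for all 5-planar graphs.

We cut the graph along its clique separators~\cite{Tar,Lei}. In each part we
find a cycle after stellating the faces, as in~\cite{KO,BGR}, and we join
cycles across a triangle through one of its edges, as in~\cite{Chen,BGR}. It
was observed in~\cite{BGR} that rerouting a cycle at one triangle can spoil the
rerouting at another. The new ingredient is a procedure that reroutes at all
separators of a part, edges as well as triangles
(Section~\ref{sec:atoms}). Section~\ref{sec:general} assembles the parts, and
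Section~\ref{sec:tight} shows that the condition on triangles is tight.

\section{Subhamiltonicity of Atoms}
\label{sec:atoms}
An \emph{atom} is a connected graph that cannot be disconnected by deleting a
clique. Throughout this section $H$ is a plane atom with at least three
vertices. It is biconnected, so all its faces are bounded by cycles, and each
of its triangles bounds a face. We first find a closed curve through the
vertices of $H$. We then modify it, in two rounds, so that the rest of a larger
graph can later be attached to it.

A \emph{tour} of a plane graph is a simple closed curve that visits at least
one vertex and whose \emph{steps}, the pieces between consecutive vertices, are
of two kinds. An \emph{edge step} is an edge of the graph. An \emph{arc} runs
through the interior of a face, which it is said to \emph{cross}, and each of
its two \emph{ends} lies in a corner of that face. A tour is \emph{spanning} if
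it visits all vertices, and \emph{sparse} if no face is crossed by two arcs. A
graph that has a plane drawing with a spanning tour is subhamiltonian, with the
tour as its spine.

We use two operations. To \emph{push} an edge step into an incident face is to
replace it by an arc that runs in this face very close to the edge. If each of
the two steps at a vertex $y$ is an arc in a face $F$ or an edge on the
boundary of $F$, then we may \emph{drop $y$ into $F$}. This means that we push
the edge steps at $y$ into $F$ and move the curve off $y$, so that the two
steps become one arc in $F$.

The first tour comes from the following theorem of Tutte~\cite{Tut}. Let $K$ be
a biconnected plane graph, and let two distinct vertices and an edge of its
outer cycle be given. Then some path $P$ joins the two vertices, contains the
edge, and has the property that every component of $K-P$ has at most three
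neighbors on $P$, and at most two if it meets the outer cycle. Biedl and
Kindermann~\cite{BiKi} compute such a path in linear time.

\begin{lemma}\label{lem:start}
Let $uv$ be an edge of $H$ with incident faces $f$ and $g$. In linear time we
can find a sparse spanning tour in which $uv$ is a step, the other step at $v$
is an arc in $f$, the other step at $u$ is an arc in $g$, and no triangular
face other than $f$ and $g$ is crossed.
\end{lemma}
\begin{proof}
This is clear if $H$ is a triangle. Otherwise, obtain a triangulation $M$ by
putting a new vertex into every non-triangular face and joining it to the
vertices of that face. Every triangle of $H$ is a face of $M$. Any other
triangle of $M$ consists of the new vertex of a face $F$ and an edge of $H$
with both endpoints on $F$. This edge lies on the boundary of $F$, since
otherwise its endpoints would disconnect $H$. Hence all triangles of $M$ are
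faces, and so no set of at most three vertices disconnects $M$.

Let $uvp$ and $uvq$ be the faces of $M$ that lie in $f$ and in $g$,
respectively. Apply Tutte's theorem to $M-v$, whose outer cycle consists of the
neighbors of $v$, to get a path $P$ from $u$ to $p$ through the edge $uq$. A
component of $M-v-P$ would have at most three neighbors in $M$, and these would
separate it from one of $u,v,p,q$. So $P$ and $v$ form a hamiltonian cycle of
$M$ that contains the path $p,v,u,q$. We regard the two edges of this cycle at
each new vertex as one arc. Finally, we push $vp$ into $f$ if $f$ is a
triangle, and $uq$ into $g$ if $g$ is a triangle.
\end{proof}

The needs of the rest of the graph are expressed by \emph{requests}. There are
three types, and each has one or two \emph{movable} vertices. Degrees refer
to~$H$.
\begin{description}
\item[Triangle request:] a triangular face $abc$ with two movable vertices $b$
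and $c$ of degree three. A tour \emph{grants} it if some edge of $abc$ is a
step. We write $F_{ab},F_{bc},F_{ca}$ for the faces on the other side of the
three edges, and $b',c'$ for the third neighbors of $b,c$.
\item[Edge request:] an edge $bc$ whose endpoints are both movable and have
degree two. A tour grants it if $bc$ is a step.
\item[Vertex request:] an edge $e$ with one movable endpoint $y$ of degree
three. A tour grants it if $e$ is a step, or if some arc ends at $y$ in a face
incident with $e$.
\end{description}
We fix a set of requests that is \emph{compatible}, meaning that no movable
vertex of one request is a vertex of another. A triangle request is
\emph{pending} if no edge of the triangle is a step and the tour visits exactly
one of its movable vertices. In that case we name the visited one $b$. The
first round consists of all modifications that rely on the tour being sparse.

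\begin{lemma}\label{lem:first}
A sparse spanning tour that crosses no requested triangle can be turned into a
sparse tour that crosses no requested triangle, grants all edge requests, and
leaves each triangle request granted or pending. The only vertices it misses
are the vertices $c$ of the pending requests.
\end{lemma}
\begin{proof}
We go through the triangle and edge requests once and skip those that are
already granted. If an arc joins the two movable vertices of the current
request, we replace it by the edge $bc$, and the request is granted. Assume
that there is no such arc.

For a triangle request, at most one of $b$ and $c$ is an end of an arc in
$F_{bc}$, because the tour is sparse. Say that $c$ is not. No edge of $abc$ is
a step, $abc$ is not crossed, and $F_{ca}$ contains at most one arc. Hence the
steps at $c$ are the edge $cc'$ and the arc in $F_{ca}$. We drop $c$ into
$F_{ca}$. This only prolongs the arc, and the request is now pending.

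For an edge request, $b$ and $c$ lie on the same two faces. Since $bc$ is not a
step, each of them is an end of an arc. These arcs are distinct, so they lie in
different faces. Say that $b$ has the arc in $F$ and $c$ has the arc in $F'$.
The second step at $c$ is then an edge. We drop $c$ into $F'$, divert the arc
in $F$ along $bc$ so that it ends at $c$ instead of $b$, and add the step $cb$.

In all cases no face gains an arc. Edge steps are created or destroyed only at
the movable vertices of the current request. By compatibility, the triangle and
edge requests treated earlier therefore stay granted or pending.
\end{proof}

The second round gives up sparseness. What it uses instead is that a crossed
face stays crossed.

\begin{lemma}\label{lem:second}
The tour of Lemma~\ref{lem:first} can be turned into a spanning tour that
grants all requests and crosses no requested triangle.
\end{lemma}
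\begin{proof}
Let $Y$ consist of the movable vertices of the vertex requests and the vertices
$b$ of the pending requests. We give every $y\in Y$ a \emph{bad} face $O(y)$
and one or two \emph{good} faces. For a vertex request, the two faces at $e$
are good and the third face at $y$ is bad. For a pending request, $F_{bc}$ is
good and $F_{ab}$ is bad. By compatibility, none of these faces is a requested
triangle. Call $y$ \emph{served} if an arc ends at $y$ in a good face, or if
$y$ belongs to a vertex request whose edge is a step. If $y$ is on the tour and
is not served, then each step at $y$ is either an arc in $O(y)$ or an edge
between $O(y)$ and a good face of $y$.

We process the vertices of $Y$ one by one and maintain the following property.
\begin{quote}
$(\ast)$ Every unprocessed vertex of $Y$ is served, or has an edge step, or has
a good face that is crossed.
\end{quote}
This holds at the start, because $O(y)$ contains at most one arc. Let $y$ be
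the next vertex. If it is served, we do nothing. Otherwise there are two cases.

\begin{description}
\item[Case 1] \emph{Some edge step $yz$ borders a good face $F$ of $y$ that is
not crossed.} We push $yz$ into $F$, which serves $y$. Suppose that $z$ is an
unprocessed vertex of $Y$ that was not served. If $F$ is good for $z$, then $z$
is served now. If not, then $F=O(z)$. This face was not crossed, so the other
step at $z$ is an edge step, and $(\ast)$ holds for $z$.

\item[Case 2] \emph{There is no such edge step.} By $(\ast)$, some good face of
$y$ is crossed. We \emph{assign} $y$ to such a face and drop $y$ into $O(y)$.
Suppose that an edge step $yz$ is lost in this way. Its two faces are $O(y)$,
which is crossed now, and a good face of $y$, which is crossed because Case~1
does not apply. If $z$ is an unprocessed vertex of $Y$ that was not served,
then one of these two faces is good for $z$. So $(\ast)$ holds for $z$.
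\end{description}

In both cases crossed faces stay crossed, and arc ends at vertices other than
$y$ stay where they are. Only edge steps at $y$ are lost, and by compatibility
none of them belongs to another request. Hence served vertices stay served,
$(\ast)$ is preserved, and granted triangle and edge requests stay granted.

When all of $Y$ is processed, we reinsert the assigned vertices. Every face $F$
with assigned vertices contains an arc. We walk once around $F$. If assigned
vertices of $F$ lie between an arc end and the next arc end, we let the first
of these arcs leave its end along the boundary of $F$, pass through those
vertices, and return close to the boundary to its old course. This creates no
crossing, and afterwards all vertices of $Y$ are served.

All vertex requests are now granted. For each pending request, take the arc end
at $b$ in $F_{bc}$ that is closest to the edge $bc$. Divert it along this edge
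to the unvisited vertex $c$, and add the step $cb$. The tour is now spanning
and grants all requests. Every arc that we created lies in a good or a bad
face, so no requested triangle is crossed.
\end{proof}

We collect the outcome of the two rounds, together with what they leave
unchanged.

\begin{theorem}\label{thm:requests}
Let $H$ be a plane atom with a compatible set of requests and a sparse spanning
tour that crosses no requested triangle. In linear time the tour can be turned
into a spanning tour that grants all requests and crosses no requested
triangle, in such a way that
\begin{enumerate}[(i)]
\item every edge step between two non-movable vertices is kept,
\item every arc end at a non-movable vertex is kept in its corner, and
\item nothing changes inside a face that has no movable vertex.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemmas~\ref{lem:first} and~\ref{lem:second}. Each modification takes
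place at a movable vertex and inside faces incident with it, and the only arc
ends that are removed or moved are at movable vertices. This gives (i)--(iii).
We store the tour as a linked list, the at most two arc ends of each corner in
their order, and one bit per face that tells whether it is crossed. Each
request then takes constant time, and the reinsertion takes one walk around
each face.
\end{proof}

\section{Two-Page Book Embeddings of General Admissible Graphs}
\label{sec:general}
We now construct a spanning tour of an admissible graph $G$ recursively. A
clique separator of a block of $G$ is also one of $G$, so the blocks are
admissible. Their two-page embeddings can be combined into one of
$G$~\cite{BK}. We may therefore assume that $G$ is biconnected and has at least
three vertices. The words light and heavy always refer to degrees in $G$. We
write $N(D)$ for the set of neighbors of a vertex set $D$ outside $D$. The next
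fact belongs to the theory of clique separators~\cite{Lei}, and we include a
proof for completeness.

\begin{lemma}\label{lem:atom}
Let $K$ be a connected graph, and let $H$ be maximal among the induced
subgraphs of $K$ that are atoms. For every component $D$ of $K-H$, the set
$N(D)$ is a clique and a proper subset of $V(H)$.
\end{lemma}
\begin{proof}
Suppose that $N(D)$ contains two non-adjacent vertices, and let $P$ be a
shortest path between them through $D$. A clique $S$ meets $P$ in at most two
vertices, which are consecutive. So every vertex of $P-S$ is joined along $P-S$
to the connected graph $H-S$. Thus $V(H)\cup V(P)$ induces a larger atom, a
contradiction.

Suppose next that $N(D)=V(H)$, so that $H$ is complete. Let $D_0\subseteq D$ be
a minimal connected set that contains a neighbor of every vertex of $H$. By
maximality, some clique $S$ disconnects the graph induced by $V(H)\cup D_0$. As
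$H$ is complete, one of the resulting components, say $C$, lies in $D_0$. We
have $C\ne D_0$, since otherwise $V(H)\subseteq S$ and $C$ is the only
component. Hence $C$ has a neighbor $s\in S\cap D_0$. All neighbors of $C$ in
$V(H)\cup D_0$ lie in the clique $S$. So $D_0\setminus C$ is connected, and $s$
is adjacent to every vertex of $H$ that has a neighbor in $C$. This contradicts
the minimality of $D_0$.
\end{proof}

A \emph{branch} is a component $D$ of $G-R$, where $R$ is a clique separator of
$G$ and $N(D)=R$. We call $R$ the \emph{root} of $D$ and write $G_D$ for the
subgraph induced by $D\cup R$. The root has two or three vertices, and each of
them has a neighbor outside $G_D$. If $|R|=2$, a vertex of $R$ is \emph{bound}
to $D$ if it is light and has two neighbors in $D$. A \emph{traversal} of $D$
is a simple open curve that consists of steps, like a tour, and visits all
vertices of $D$. We prove by induction on $|D|$ that every branch has the
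following invariant properties.

\begin{enumerate}[{I}P-1:]
\item If $R=\{x,u,v\}$, with the three names given in any order, then $G_D$ can
be drawn in a disc bounded by $R$ with a traversal from $x$ to $u$ that
avoids~$v$.
\item If $R=\{u,v\}$, with the two names given in any order, then $G_D-uv$ can
be drawn in a disc whose boundary it meets only in $u$ and $v$, with a
traversal from $v$ to $u$.
\item In IP-2, the two parts into which $u$ and $v$ cut the boundary can be
named the \emph{first side} and the \emph{second side} so that the following
holds. If $v$ is not bound to $D$, the traversal may instead start at an inner
point of the first side and avoid $v$. Independently, if $u$ is not bound to
$D$, it may instead finish at an inner point of the second side and avoid~$u$.
\end{enumerate}

We describe the recursive step for a branch first, and the start of the
recursion afterwards. Let $D$ be a branch with root $R$, and let $H$ be a
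maximal induced atom of $G_D$ that contains $R$. By Lemma~\ref{lem:atom}, $H$
has a vertex outside $R$. We call the components of $G_D-H$ the
\emph{children}.

If $S$ is a clique properly contained in $V(H)$, then $H-S$ is connected.
Moreover, each $w\in S$ has a neighbor in $H-S$, since otherwise
$S\setminus\{w\}$ would disconnect $H$. By Lemma~\ref{lem:atom}, this applies
to $S=N(D')$ for every child $D'$. So every child is a branch, smaller than
$D$. Its root is not contained in $R$, because $D$ is connected and meets $H$.
The next lemma is the only place where we use the number four.

\begin{lemma}\label{lem:degrees}
Let $w$ be a light vertex in the root $S$ of a child $D'$.
\begin{enumerate}[(i)]
\item The degree of $w$ in $H$ is two or three. If $|S|=3$, it is three.
\item If $w$ has degree three in $H$, or is bound to $D'$, then all neighbors
of $w$ in $G-H$ lie in $D'$. If $w$ is bound to $D'$, its degree in $H$ is two.
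\item If $w\in R$, then $|R|=2$, the degree of $w$ in $H$ is two, and $w$ is
bound to $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertex $w$ has $|S|-1$ neighbors in $S$, at least one in $H-S$, at least
one in $D'$, and at most four in total. This gives (i) and (ii). If $w\in R$,
then $w$ has a further neighbor outside $G_D$, so its degree in $H$ is two. As
it has $|R|-1$ neighbors in $R$ and one in $H-R$, we get $|R|=2$. Its neighbors
in $H-R$ and in $D'$ show that it is bound to $D$.
\end{proof}

Fix a plane embedding of $H$. The roots of the children give rise to requests
as follows.
\begin{itemize}
\item A triangular root bounds a face of $H$. Since $G$ is admissible, it has
two light vertices. We make it a triangle request with these two as its movable
vertices.
\item If a root is an edge and both endpoints are bound to a child with this
root, we make it an edge request.
\item Every other root is an edge $e$, and we choose one endpoint as its
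\emph{owner}. If an endpoint is bound to a child with root $e$, we choose it.
Otherwise we choose any light endpoint, which exists since $G$ is admissible.
If the owner has degree three in $H$, we make $e$ a vertex request with the
owner as its movable vertex.
\end{itemize}
By Lemma~\ref{lem:degrees}, the movable vertices have the required degrees, and
each of them has all its neighbors in $G-H$ in a single child. Hence the
requests are compatible, no vertex of $R$ is movable, and each triangle or edge
request is the root of exactly one child. The lemma also shows that an owner
lies on no requested triangle and on no edge request, and that it does not lie
in $R$ if $|R|=3$.

Let $u,v\in R$ be as in IP-1 or IP-2, and let $f$ and $g$ be the faces at $uv$.
If $|R|=3$, we let $f$ be the face bounded by $R$. Neither $f$ nor $g$ is a
requested triangle, because both contain the two non-movable vertices $u$ and
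$v$. So we can apply Theorem~\ref{thm:requests} to the tour of
Lemma~\ref{lem:start}. The resulting tour still has the step $uv$, an arc end
at $v$ in $f$, and an arc end at $u$ in $g$.

Next we push every edge step at an owner, except $uv$, into one of its faces.
This does not affect the triangle and edge requests. For every edge $e$ with an
owner $y$ we then reserve an arc end at $y$. We want this end to lie in a face
incident with $e$, with no other end between it and $e$ in its corner, and we
want different edges to get different ends. This is possible in each of the
following cases.
\begin{itemize}
\item If $y$ has degree three in $H$, it owns only $e$. Its vertex request was
granted, so after the pushing it has an end in a face at $e$. We take the end
closest to $e$ in that corner.
\item If $y\notin R$ has degree two in $H$, it has two ends, and both its faces
are incident with both its edges. If the ends share a corner, each edge gets
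the end closer to it. Otherwise the edges get one end each.
\item If $y\in R$, it has degree two in $H$ and does not own $uv$. Its other
edge gets its end in $f$ or $g$.
\end{itemize}

We now insert the children, using the invariant properties for them.
\begin{description}
\item[Case 1] \emph{The root is a requested triangle.} The face is not crossed,
and one of its edges is a step. We draw the child in this face and replace that
step by the traversal of IP-1 between its endpoints.

\item[Case 2] \emph{The root is an edge request.} We draw the disc of IP-2 as a
thin lens along the edge, and replace the edge step by the traversal.

\item[Case 3] \emph{The root is an edge $e=yy'$ with owner $y$.} Let
$D_1,\dots,D_k$ be the children with root $e$. By the choice of the owner and
Lemma~\ref{lem:degrees}(ii), $y'$ is bound to none of them. If $k\ge2$, then
neither is $y$. Take their discs from IP-2 and IP-3, with $y'$ in the role of
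$v$ and $y$ in the role of $u$. Draw them as thin lenses along $e$, between $e$
and the reserved end. Put $D_1$ farthest from $e$ and $D_k$ closest, and let
all first sides face away from $e$. We redirect the reserved end. Instead of
going to $y$, the arc runs to the first side of $D_1$, traverses each of
$D_1,\dots,D_{k-1}$ from its first side to its second side, and then traverses
$D_k$ from its first side to $y$.
\end{description}
Each lens is drawn closer to its edge than any arc, and it meets the other
lenses only in vertices of $H$. Different edges redirect different ends. So no
crossing arises, and we have a plane drawing of $G_D$ with a spanning tour that
contains the step $uv$.

It remains to check the invariant properties for $D$. Suppose that
$R=\{x,u,v\}$. The face $f$ has no movable vertex and no owner, so it still
contains only its original arc, which joins $v$ to $x$. Deleting this arc and
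the step $uv$ leaves the traversal required by IP-1.

Suppose that $R=\{u,v\}$. Cutting the sphere open along $uv$ gives a disc, and
the rest of the tour is the traversal of IP-2. Let the first side be the one
that borders $f$, and the second side the one that borders $g$. If $v$ is not
bound to $D$, then it is not an owner, by Lemma~\ref{lem:degrees}(iii). So its
end in $f$ was not redirected. Any lens in that corner lies between this end
and the other edge of the corner. Nothing separates the end from the first
side, and we can slide it off $v$ onto that side. The same argument applies to
$u$ and $g$. This proves IP-3 and completes the induction.

To start the recursion, let $H$ be any maximal induced atom of $G$. It has at
least three vertices, by Lemma~\ref{lem:atom} and biconnectivity, and the
components of $G-H$ are branches as before. Take a tour from
Lemma~\ref{lem:start} and replace each arc in a triangular face by the edge
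between its ends. Then proceed as above with $R=\emptyset$, so that no step is
exempt from pushing. The result is a spanning tour of a plane drawing of $G$.
This brings us to the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a planar graph on $n$ vertices in which no clique separator contains
two vertices of degree five or more. Then $G$ has a two-page book embedding,
and one can be computed in $O(n)$ time.
\end{theorem}
\begin{proof}
Only the running time is left. We compute the blocks, and cut each block along
all its separating edges with the help of its SPQR-tree~\cite{HT73,GM}. We
embed each resulting piece and stellate its non-triangular faces. As in the
proof of Lemma~\ref{lem:start}, the separating triangles of this triangulation
are those of the piece. Kant's algorithm~\cite{Kant} cuts along all of them.
These steps take linear time. After the added vertices are removed, the parts
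are atoms. They are maximal, because any larger connected induced subgraph is
disconnected by its intersection with a clique along which we have cut. The
parts and the cliques form a tree, and rooting this tree at a part gives the
recursion. Each child atom shares at most three vertices with its parent and
has a vertex of its own, so the total size of the atoms is $O(n)$.

We process the atoms from the top down. The tour of an atom determines the
roles $x,u,v$ for all its children, so each atom is processed once. By
Lemma~\ref{lem:start} and Theorem~\ref{thm:requests}, this takes time linear in
its size and its number of children. Splicing the vertex list of a child into
that of its parent takes constant time. We obtain a cyclic order of each block
such that the block stays planar when this cycle is added. A planar
embedding~\cite{HT74} of the augmented block assigns the edges inside the cycle
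to one page and the remaining edges to the other. Finally, we root the block
tree. We rotate the order of each non-root block so that it begins with its
parent cut vertex, and insert the rest of this order directly after that
vertex.
\end{proof}

\begin{corollary}
Every 4-planar graph can be embedded in two pages in linear time. The same
holds for every planar graph in which no two vertices of degree five or more
are adjacent.
\end{corollary}

\section{Tightness of the Degree Condition}
\label{sec:tight}
Theorem~\ref{thm:main} allows a separating triangle to have degrees $4$, $4$
and any third value. We show that a $4$ cannot be raised to $5$, even in
triconnected graphs. The same construction shows that the theorem of Hoffmann
and Klemz fails as soon as a single vertex of each separating triangle may have
degree six. The argument is the usual count behind the Goldner--Harary
graph~\cite{GH}.

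\begin{theorem}\label{thm:tight}
For each of the triples $(4,5,7)$, $(4,6,6)$ and $(5,5,6)$ there is a
triconnected planar graph on $116$ vertices that is not subhamiltonian and in
which the degrees of every separating triangle form this triple.
\end{theorem}
\begin{proof}
In each face $w_1w_2w_3w_4w_5$ of the dodecahedron, draw a triangle $abc$ and
add the edges $aw_1$, $aw_3$, $bw_4$ and $cw_5$. The face is split into $abc$
and the four quadrilaterals
\[
 aw_1w_2w_3,\qquad F_{ab}=aw_3w_4b,\qquad F_{bc}=bw_4w_5c,\qquad
 F_{ca}=cw_5w_1a .
\]
The resulting graph $K$ has $56$ vertices and $60$ faces. It is triconnected,
since each added vertex has three paths to the dodecahedron that are disjoint
apart from their start. Its only triangles are the twelve copies of $abc$.

Obtain $G$ by putting a vertex of degree three into every face of $K$. In $abc$
it is joined to $a,b,c$, and in $aw_1w_2w_3$ it is joined to $w_1,w_2,w_3$. In
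each of $F_{ab},F_{bc},F_{ca}$ it is joined to the two vertices of the
dodecahedron and to one vertex of the triangle. We choose these vertices of the
triangle to be $(a,b,a)$, $(b,b,a)$ or $(a,b,c)$. The degrees of $(a,b,c)$ in
$G$ are then $(7,5,4)$, $(6,6,4)$ or $(6,5,5)$, respectively. The graph $G$ is
triconnected, and every triangle through a new vertex is a face. So its
separating triangles are the copies of $abc$.

Suppose that $G$ has a two-page book embedding, and close the spine to a curve.
As $K$ is triconnected, its faces are the same in every embedding, and two of
them share at most two vertices. So each of the $60$ faces of $K$ contains its
own new vertex. The vertices of $K$ cut the curve into only $56$ pieces, and
each piece lies in one face of $K$. Hence the curve misses a vertex, a
contradiction.
\end{proof}

A vertex of a separating triangle in a triconnected graph has degree at least
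four. So Theorems~\ref{thm:main} and~\ref{thm:tight}, together
with~\cite{HK}, decide all degree bounds but one.

\begin{corollary}
Let $4\le d_1\le d_2\le d_3\le\infty$ with $(d_1,d_2,d_3)\ne(4,5,6)$. Consider
the triconnected planar graphs in which the sorted degrees of each separating
triangle are at most $d_1,d_2,d_3$, respectively. All these graphs are
subhamiltonian if and only if $d_2=4$ or $d_3\le5$.
\end{corollary}

\section{Conclusions and Open Problems}
\label{sec:conclusions}
Two pages and linear time suffice for every planar graph with at most one heavy
vertex in each clique separator. Whether all 5-planar graphs are subhamiltonian
remains open. By Theorem~\ref{thm:main}, a counterexample must have two
vertices of degree five in a common clique separator, and by~\cite{HK} it
cannot be triconnected. We also leave open the triple $(4,5,6)$, and whether
the embeddings of~\cite{HK} can be computed in linear time.

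\begin{thebibliography}{99}
\small
\bibitem{BGR} M.~A. Bekos, M.~Gronemann, and C.~N. Raftopoulou. Two-page book
embeddings of 4-planar graphs. \emph{Algorithmica}, 75:158--185, 2016.
arXiv:1401.0684.
\bibitem{B20} M.~A. Bekos, M.~Kaufmann, F.~Klute, S.~Pupyrev, C.~Raftopoulou,
and T.~Ueckerdt. Four pages are indeed necessary for planar graphs.
\emph{J. Comput. Geom.}, 11, 2020.
\bibitem{BK} F.~Bernhart and P.~C. Kainen. The book thickness of a graph.
\emph{J. Combin. Theory Ser. B}, 27:320--331, 1979.
\bibitem{BiKi} T.~Biedl and P.~Kindermann. Finding Tutte paths in linear time.
In \emph{ICALP}, 2019. arXiv:1812.04543.
\bibitem{Chen} C.~Chen. Any maximal planar graph with only one separating
triangle is Hamiltonian. \emph{J. Comb. Optim.}, 7:79--86, 2003.
\bibitem{CLR} F.~R.~K. Chung, F.~T. Leighton, and A.~L. Rosenberg. Embedding
graphs in books: a layout problem with applications to VLSI design.
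\emph{SIAM J. Algebraic Discrete Methods}, 8:33--58, 1987.
\bibitem{GH} A.~Goldner and F.~Harary. Note on a smallest nonhamiltonian
maximal planar graph. \emph{Bull. Malaysian Math. Soc.}, 6:41--42, 1975.
\bibitem{GY} X.~Guan and W.~Yang. Embedding 5-planar graphs in three pages.
arXiv:1801.07097, 2018.
\bibitem{GM} C.~Gutwenger and P.~Mutzel. A linear time implementation of
SPQR-trees. In \emph{Graph Drawing 2000}, LNCS 1984, pages 77--90.
\bibitem{Heath} L.~S. Heath. \emph{Algorithms for Embedding Graphs in Books}.
PhD thesis, University of North Carolina, 1985.
\bibitem{HK} M.~Hoffmann and B.~Klemz. Triconnected planar graphs of maximum
degree five are subhamiltonian. In \emph{ESA 2019}, LIPIcs 144, pages
58:1--58:14.
\bibitem{HT73} J.~E. Hopcroft and R.~E. Tarjan. Dividing a graph into
triconnected components. \emph{SIAM J. Comput.}, 2:135--158, 1973.
\bibitem{HT74} J.~E. Hopcroft and R.~E. Tarjan. Efficient planarity testing.
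\emph{J. ACM}, 21:549--568, 1974.
\bibitem{KO} P.~C. Kainen and S.~Overbay. Extension of a theorem of Whitney.
\emph{Appl. Math. Lett.}, 20:835--837, 2007.
\bibitem{Kant} G.~Kant. A more compact visibility representation.
\emph{Internat. J. Comput. Geom. Appl.}, 7:197--210, 1997.
\bibitem{Lei} H.-G. Leimer. Optimal decomposition by clique separators.
\emph{Discrete Math.}, 113:99--123, 1993.
\bibitem{Tar} R.~E. Tarjan. Decomposition by clique separators.
\emph{Discrete Math.}, 55:221--232, 1985.
\bibitem{Tut} W.~T. Tutte. Bridges and Hamiltonian circuits in planar graphs.
\emph{Aequationes Math.}, 15:1--33, 1977.
\bibitem{Whi} H.~Whitney. A theorem on graphs. \emph{Ann. of Math.},
32:378--390, 1931.
\bibitem{Wig} A.~Wigderson. The complexity of the Hamiltonian circuit problem
for maximal planar graphs. Technical Report 298, Princeton University, 1982.
\bibitem{Y89} M.~Yannakakis. Embedding planar graphs in four pages.
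\emph{J. Comput. System Sci.}, 38:36--67, 1989.
\bibitem{Y20} M.~Yannakakis. Planar graphs that need four pages.
\emph{J. Combin. Theory Ser. B}, 145:241--263, 2020.
\end{thebibliography}

\end{document}
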